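\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\q}{{}_q}
\newcommand{\cheq}{{}_{\hat q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newcommand{\cg}[1]{\cC_G(#1)}
\newcommand{\cgl}[2]{\cC_G(#1)_{\le #2}}
\newcommand{\cgg}[2]{\cC_G(#1)_{\ge #2}}
\newcommand{\dgb}[1]{\cD_G^{\mathrm{b}}(#1)}
\newcommand{\dgp}[1]{\cD^+_G(#1)}
\newcommand{\dgm}[1]{\cD^-_G(#1)}
\newcommand{\dgbl}[2]{\cD^{\mathrm{b}}_G(#1)^{\le #2}}
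\newcommand{\dgbg}[2]{\cD^{\mathrm{b}}_G(#1)^{\ge #2}}
\newcommand{\dsml}[2]{\cD^-_G(#1)_{\le #2}}
\newcommand{\dspg}[2]{\cD^+_G(#1)_{\ge #2}}
\newcommand{\dsl}[2]{\cD^{\mathrm{b}}_G(#1)_{\le #2}}
\newcommand{\dsg}[2]{\cD^{\mathrm{b}}_G(#1)_{\ge #2}}
\newcommand{\hto}{\hookrightarrow}
\newcommand{\ssm}{\smallsetminus}

\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\cRHom}{\mathit{R}\mathcal{H}\mathit{om}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Baric structures by truncation along orbits]{Baric structures on coherent sheaves by truncation along orbits}
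\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Achar and Treumann that a recessed $s$-structure on a $G$-scheme $X$ with finitely many orbits, together with any integer-valued function on the set of orbits, determines a bounded, nondegenerate HLR baric structure on $\dgb X$. The proof rests on an exact truncation functor attached to a closed orbit, and it uses neither of the $\Ext$-vanishing axioms for $s$-structures.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $X$ be a scheme on which an affine group scheme $G$ acts with finitely many orbits, and write $\dgb X$ for its bounded derived category of equivariant coherent sheaves. In~\cite{at}, Achar and Treumann equipped this category with analogues of Morel's weight truncation functors~\cite{mor}. These come from a \emph{baric structure}, a nested family of semiorthogonal decompositions indexed by $\Z$. The construction starts from a \emph{recessed $s$-structure}, which attaches an integer, the \emph{step}, to each irreducible vector bundle on each orbit, in such a way that only negative steps occur in conormal bundles. Their main result~\cite[Theorem~6.4]{at} says that every integer-valued function on the set of orbits then yields a bounded, nondegenerate baric structure, which is compatible with the standard $t$-structure and restricts well to subschemes (it is ``HLR'').

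The proof in~\cite{at}, the only earlier one we know of, works with the functors $Li^*$ and $Ri^!$ for all closed subschemes, reduced or not. It bounds the steps of the sheaves $h^{-r}(Li^*\cF)$ and then runs three noetherian inductions~\cite[Lemma~6.6, Propositions~6.7 and~6.8]{at}. Along the way it uses the $\Ext$-vanishing axioms (S9) and (S10) of~\cite{a}, the duality theory for $s$-structures on nonreduced schemes from~\cite[\S 6]{a}, and limits over infinitesimal thickenings. The HLR property is obtained from a separate theorem~\cite[Theorem~4.6]{at}, whose proof is itself long.

Our aim is to prove the same result without these tools. Fix a closed orbit $C$ and an integer $a$. By the Artin--Rees lemma, the sheaves whose \emph{underived} restriction to $C$ has steps $\le a$ form a Serre subcategory. The key point is that passing to the largest subsheaf in this subcategory is an \emph{exact} functor, which changes nothing away from $C$. (The truncation functors of an $s$-structure impose a condition on all orbits at once, and are in general only left exact.) This functor can therefore be applied to complexes term by term. Using it and its conjugate under Serre--Grothendieck duality, one passes from $X \ssm C$ to $X$ in a few lines, and the baric structure is obtained by a single induction on the number of orbits.

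Several ingredients have precedents. Multiplication by the ideal of an orbit is used to lower steps in~\cite[Theorem~1.1]{as} and~\cite[Lemma~6.3]{at}. Our functor generalizes the truncation of a graded module by degree, which Orlov~\cite{orl} combined with duality to produce semiorthogonal decompositions. Halpern-Leistner~\cite[Theorem~2.10]{hl} carried Orlov's method over to Kempf--Ness stratifications in characteristic zero, one stratum at a time, and Iyama and Yang~\cite{iy} gave an abstract form of it. Our inductive step follows this pattern, as well as that of the gluing of $t$-structures in~\cite[\S 1.4]{bbd}. The device of correcting an extension and then its dual already appears in~\cite{ab} and in~\cite[Proposition~6.8]{at}. What we add is the construction of the exact functor for an arbitrary recessed $s$-structure, and the observation that it suffices for the whole theorem.

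Sections~\ref{sect:baric} and~\ref{sect:orbits} contain the definitions and two elementary lemmas. The truncation functor is constructed in Section~\ref{sect:trunc}, and the theorem is stated and proved in Section~\ref{sect:main}. No result of~\cite{at} is assumed. References to that paper follow the numbering of its August 2008 version.

\section{Baric structures}
\label{sect:baric}

In this section we fix conventions and recall the notions from~\cite[\S\S 2 and~4]{at} that enter the conclusion of the theorem.

\subsection{Equivariant derived categories}

We keep the foundational assumptions of~\cite[\S 2.1]{a}, on which~\cite{at} is built. The base scheme is noetherian and has a dualizing complex. Over it, $X$ is of finite type, and $G$ is affine, flat, Gorenstein, and of finite type. There are enough locally free sheaves on $X$. Subschemes are always $G$-invariant, and ``sheaf'' means an object of the category $\cg X$ of equivariant coherent sheaves.

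We write $\dgb X$ and $\dgm X$ for the bounded and bounded-above derived categories of $\cg X$, and $\dgp X$ for the derived category of bounded-below equivariant quasicoherent complexes with coherent cohomology. The symbols $h^k$, $\tau^{\le k}$, $\dgbg Xk$, and so on refer to the standard $t$-structure.

Fix an equivariant dualizing complex $\omega_X$, and let $\D = \cRHom(\cdot,\omega_X)$. An open subscheme $j: U \hto X$ and a closed subscheme $i: Z \hto X$ are given the dualizing complexes $j^*\omega_X$ and $Ri^!\omega_X$. We use three standard facts, none of which involves $s$-structures.
\begin{enumerate}
\item[(G1)] $\D$ is an involutive antiequivalence of $\dgb X$, and it exchanges $\dgm X$ with $\dgp X$. It commutes with $j^*$ and with $i_*$.
\item[(G2)] $Li^*$ is left adjoint to $i_*$, and $Ri^!$ is right adjoint to $i_*$.
\item[(G3)] $j^*$ identifies $\dgb U$ with the Verdier quotient of $\dgb X$ by the objects that vanish on $U$.
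\end{enumerate}
For (G1) and (G2), see~\cite[\S 2.2]{a} and~\cite{har}. For (G3), see~\cite[Lemma~2.12 and the subsequent remark]{ab}, or apply~\cite[Theorem~3.2]{miy} to the Serre quotient $\cg X \to \cg U$. As in any Verdier quotient, a morphism killed by $j^*$ factors through an object killed by $j^*$. Also, for $\cF \in \dgb X$, any morphism $\cE_U \to j^*\cF$ in $\dgb U$ is the restriction of a morphism $\cE \to \cF$, for some $\cE \in \dgb X$ and some identification $j^*\cE \cong \cE_U$.

\subsection{HLR baric structures}

\begin{defn}\label{defn:baric}
A \emph{baric structure} on a triangulated category $\fD$ consists of an increasing family $\{\fD_{\le w}\}_{w \in \Z}$ and a decreasing family $\{\fD_{\ge w}\}_{w \in \Z}$ of thick subcategories such that, for every $w$,
\begin{enumerate}
\item $\Hom(\fD_{\le w}, \fD_{\ge w+1}) = 0$, and
\item each object $F$ fits in a distinguished triangle $F' \to F \to F'' \to$ with $F' \in \fD_{\le w}$ and $F'' \in \fD_{\ge w+1}$.
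\end{enumerate}
It is \emph{bounded} if each object lies in some $\fD_{\ge v} \cap \fD_{\le w}$, and \emph{nondegenerate} if $\bigcap_w \fD_{\le w} = \bigcap_w \fD_{\ge w} = 0$.
\end{defn}

As for any semiorthogonal decomposition, $\fD_{\le w}$ and $\fD_{\ge w+1}$ are each other's orthogonals, the triangle in~(2) is unique, and its outer terms define triangulated functors $\beta_{\le w}$ and $\beta_{\ge w+1}$. By uniqueness, a triangulated functor that preserves both families commutes with these functors.

A \emph{baric structure on $X$} is a baric structure on $\dgb X$ that is \emph{compatible} with the standard $t$-structure. This means that $\tau^{\le k}$ and $\tau^{\ge k}$ preserve each $\dsl Xw$, and that $\beta_{\le w}$ and $\beta_{\ge w}$ preserve $\dgbg X0$. Given such a structure, put
\begin{align*}
\dsml Xw &= \{ \cF \in \dgm X \mid \text{$h^k(\cF) \in \dsl Xw$ for all $k$} \}, \\
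\dspg Xw &= \{ \cF \in \dgp X \mid \text{$\beta_{\le w-1}\tau^{\le k}\cF \in \dgbg X{k+2}$ for all $k$} \}.
\end{align*}

\begin{defn}\label{defn:hlr}
Fix a baric structure on $X$. A baric structure on a subscheme $\kappa: Y \hto X$ is \emph{induced} if $L\kappa^*(\dsml Xw) \subset \dsml Yw$ and $R\kappa^!(\dspg Xw) \subset \dspg Yw$ for all $w$. The structure on $X$ is \emph{HLR} if it is
\begin{enumerate}
\item \emph{hereditary}: each closed subscheme has an induced baric structure;
\item \emph{local}: each open subscheme has a hereditary induced baric structure; and
\item \emph{rigid}: if $t: Z \hto Z_1$ is an inclusion of closed subschemes with the same underlying space, then, for the induced structures, $\dsl {Z_1}w$ and $\dsg {Z_1}w$ are the thick closures of $t_*\dsl Zw$ and $t_*\dsg Zw$, respectively.
\end{enumerate}
\end{defn}

The next lemma is needed only to check this definition. It is~\cite[Lemma~4.3]{at}, and we include the argument for completeness.

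\begin{lem}\label{lem:orth}
For any baric structure on $X$, we have
\begin{align*}
\dsml Xw &= \{ \cF \in \dgm X \mid \Hom(\cF, \dsg X{w+1}) = 0 \}, \\
\dspg Xw &= \{ \cF \in \dgp X \mid \Hom(\dsl X{w-1}, \cF) = 0 \}.
\end{align*}
\end{lem}
\begin{proof}
For $\cF \in \dgm X$, put $\cG_k = \beta_{\ge w+1}\tau^{\ge k}\cF$. By compatibility, $\cG_k \in \dgbg Xk$, and $\cF \in \dsml Xw$ if and only if all the $\cG_k$ vanish. For $\cG \in \dsg X{w+1} \cap \dgbg Xk$ we have $\Hom(\cF,\cG) \cong \Hom(\cG_k,\cG)$. Taking $k \ll 0$ gives one inclusion, and taking $\cG = \cG_k$ gives the other.

For $\cF \in \dgp X$, put $\cE_k = \beta_{\le w-1}\tau^{\le k}\cF$. For $\cE \in \dsl X{w-1}$, the map
\[
\Hom(\cE,\cE_k) \cong \Hom(\cE,\tau^{\le k}\cF) \to \Hom(\cE,\cF)
\]
is bijective if $\cE \in \dgbl Xk$, and injective if $\cE \in \dgbl X{k+1}$. If $\cF \in \dspg Xw$, taking $k \gg 0$ shows that $\Hom(\cE,\cF) = 0$. Conversely, if this group always vanishes, taking $\cE = \tau^{\le k+1}\cE_k$ shows that $\cE_k \in \dgbg X{k+2}$.
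\end{proof}

\section{Background on $s$-structures and Orbits}
\label{sect:orbits}

We now turn to the hypotheses of the theorem. As in~\cite[\S 2]{at2}, an \emph{orbit} is a nonempty, reduced, locally closed subscheme with no nonempty proper closed subscheme. From now on, $X$ is a union of finitely many orbits. Each orbit $C$ is closed in the open subscheme $X \ssm (\overline C \ssm C)$, and a nonempty $X$ has a closed orbit. We write $\cF|_C$ for the underived pullback of a sheaf $\cF$ to $C$, and $\cI_C$ for the ideal of the reduced subscheme $\overline C$.

An \emph{$s$-structure} on $X$ consists of subcategories $\cgl Xw$ and $\cgg Xw$ of $\cg X$ subject to ten axioms~\cite[\S 3]{a}. It restricts to an $s$-structure on each locally closed subscheme, and pullback preserves the categories ``$\le w$.'' On an orbit $C$, the first eight axioms (see also~\cite[\S 2]{t}) say the following.
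\begin{enumerate}
\item[(O1)] The $\cgl Cw$ and the $\cgg Cw$ are Serre subcategories, increasing and decreasing in $w$ respectively, and $\Hom(\cgl Cw, \cgg C{w+1}) = 0$.
\item[(O2)] For each $w$, each $\cV \in \cg C$ has a subsheaf $\sigma_{\le w}\cV \in \cgl Cw$ with quotient in $\cgg C{w+1}$. This subsheaf is $0$ for $w \ll 0$ and is $\cV$ for $w \gg 0$.
\item[(O3)] $\cgl Cv \otimes \cgl Cw \subset \cgl C{v+w}$, and likewise with $\ge$ in place of $\le$.
\end{enumerate}
The $s$-structure is \emph{recessed} if $\cI_C/\cI_C^2 \in \cgl X{-1}$ for every orbit $C$. Pulling back to $C$ then gives a fourth property.
\begin{enumerate}
\item[(O4)] The conormal sheaf $\cI_C|_C$ lies in $\cgl C{-1}$.
\end{enumerate}

Properties (O1)--(O4) are all that we will use, and we assume them henceforth for every orbit. They are inherited by open and closed subschemes of $X$, because the conormal sheaf of $C$ in a subscheme is a quotient of its conormal sheaf in $X$. Whatever we prove for $X$ therefore holds for these subschemes too.

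The Fitting ideals of a sheaf on an orbit $C$ are invariant, so each of them is $0$ or $\cO_C$. Hence every sheaf on $C$ is locally free of constant rank. Applying this to the cohomology sheaves of $\omega_C$ and looking at a generic point, we see that $\omega_C$ is a shift of a line bundle $\cL_C$. This is a simple object of $\cg C$, so by (O1) and (O2) there is a unique integer $\alt C$, the \emph{altitude}, with
\[
\cL_C \in \cgl C{\alt C} \cap \cgg C{\alt C}.
\]
Neither $\omega_C$ nor $\alt C$ changes if $X$ is replaced by an open or closed subscheme containing $C$.

\begin{lem}\label{lem:orbit-dual}
The involution $\cV \mapsto \cV^* = \cHom(\cV,\cL_C)$ of $\cg C$ exchanges $\cgl Ca$ and $\cgg C{\alt C - a}$.
\end{lem}
\begin{proof}
Put $n = \alt C$. Suppose $\cV \in \cgl Ca$, and let $\cW = \sigma_{\le n-a-1}(\cV^*)$. The inclusion $\cW \to \cV^*$ is adjoint to a map $\cW \otimes \cV \to \cL_C$, which is zero because its source lies in $\cgl C{n-1}$. Thus $\cW = 0$, and $\cV^* \in \cgg C{n-a}$.

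Suppose instead that $\cV \in \cgg C{n-a}$, and let $\cW = \cV^*/\sigma_{\le a}(\cV^*)$. Since $\cV$ is locally free, the projection $\cV^* \to \cW$ is adjoint to a map $\cL_C \to \cV \otimes \cW$, which is zero because its target lies in $\cgg C{n+1}$. Thus $\cW = 0$, and $\cV^* \in \cgl Ca$.
\end{proof}

\section{Truncation along a Closed Orbit}
\label{sect:trunc}

Throughout this section, $C \subset X$ is a closed orbit with ideal $\cI = \cI_C$, and $j: U \hto X$ is its complement. We identify $\cg C$ with the category of sheaves on $X$ killed by $\cI$, so that $\cF|_C = \cF/\cI\cF$. For $a \in \Z$, let
\[
\cA_{\le a} = \{ \cF \in \cg X \mid \cF/\cI\cF \in \cgl Ca \},
\]
and let $\cB_{\ge a}$ be the category of sheaves on $X$ that have a finite filtration with successive quotients in $\cgg Ca$. Sheaves in $\cB_{\ge a}$ vanish on $U$. Since $\cI\cF/\cI^2\cF$ is a quotient of $\cI/\cI^2 \otimes \cF/\cI\cF$, properties (O3) and (O4) show that
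\begin{equation}\label{eqn:lower}
\cF \in \cA_{\le a} \quad\Longrightarrow\quad \cI\cF \in \cA_{\le a-1}.
\end{equation}

\begin{lem}\label{lem:torsion}
\begin{enumerate}
\item $\cA_{\le a}$ and $\cB_{\ge a+1}$ are Serre subcategories of $\cg X$, and $\Hom(\cA_{\le a}, \cB_{\ge a+1}) = 0$.
\item Every sheaf $\cF$ has a subsheaf $\lambda_a\cF \in \cA_{\le a}$ such that $\rho_a\cF = \cF/\lambda_a\cF$ lies in $\cB_{\ge a+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)~The category $\cB_{\ge a+1}$ is closed under extensions by definition. It is closed under subquotients by (O1), as one sees by taking induced filtrations. A map from $\cF$ to a sheaf on $C$ factors through $\cF/\cI\cF$, so the vanishing of $\Hom$ also follows from (O1).

The category $\cA_{\le a}$ is closed under quotients and extensions because restriction to $C$ is right exact. Now let $\cF'$ be a subsheaf of $\cF \in \cA_{\le a}$. By the Artin--Rees lemma, $\cF' \cap \cI^n\cF \subset \cI\cF'$ for some $n$. The images of the sheaves $\cF' \cap \cI^k\cF$ therefore form a finite filtration of $\cF'/\cI\cF'$. Its $k$th quotient is a subquotient of $\cI^k\cF/\cI^{k+1}\cF$, which lies in $\cgl Ca$ by~\eqref{eqn:lower}. Hence $\cF' \in \cA_{\le a}$.

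(2)~By (O2), $\cF \in \cA_{\le m}$ for some $m \ge a$. We use induction on $m$, the case $m = a$ being trivial. If $m > a$, let $\cF' \subset \cF$ be the preimage of $\sigma_{\le m-1}(\cF/\cI\cF)$. It is an extension of that sheaf by $\cI\cF$, so $\cF' \in \cA_{\le m-1}$ by~\eqref{eqn:lower}. Since $\cF/\cF' \in \cgg Cm \subset \cB_{\ge a+1}$, we may take $\lambda_a\cF = \lambda_a\cF'$.
\end{proof}

Let $\fA_{\le a}$ and $\fB_{\ge a}$ be the thick subcategories of $\dgb X$ consisting of the objects whose cohomology sheaves all lie in $\cA_{\le a}$ and in $\cB_{\ge a}$, respectively. The next statement is a formal consequence of Lemma~\ref{lem:torsion}; compare~\cite[\S 2]{bs}.

\begin{prop}\label{prop:trunc}
The assignments $\lambda_a$ and $\rho_a$ are exact functors. For each $\cF \in \dgb X$ they give a natural distinguished triangle
\begin{equation}\label{eqn:trunc}
\lambda_a\cF \to \cF \to \rho_a\cF \to
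\end{equation}
with $\lambda_a\cF \in \fA_{\le a}$ and $\rho_a\cF \in \fB_{\ge a+1}$, whose first arrow is an isomorphism over $U$. Moreover, $\Hom(\fA_{\le a}, \fB_{\ge a+1}) = 0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:torsion}, any map of sheaves $\cF \to \cG$ carries $\lambda_a\cF$ into $\lambda_a\cG$, so $\lambda_a$ and $\rho_a$ are additive functors. Applying them termwise to a complex $\cF$ gives a short exact sequence of complexes $0 \to \lambda_a\cF \to \cF \to \rho_a\cF \to 0$. If $\cF$ is acyclic, the sheaf $h^k(\rho_a\cF) \cong h^{k+1}(\lambda_a\cF)$ lies in both of the Serre subcategories $\cB_{\ge a+1}$ and $\cA_{\le a}$, so it is zero. Thus both functors are exact, and they descend to $\dgb X$ and give~\eqref{eqn:trunc}. The third term of that triangle vanishes on $U$.

Finally, let $f: \cF \to \cG$ be a morphism with $\cF \in \fA_{\le a}$ and $\cG \in \fB_{\ge a+1}$. By exactness, $\lambda_a\cF \to \cF$ is an isomorphism and $\lambda_a\cG = 0$. By naturality, $f$ factors through $\lambda_a\cG$, so $f = 0$.
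\end{proof}

\begin{lem}\label{lem:dual}
$\D$ exchanges $\{ \cF \in \fA_{\le a} \mid j^*\cF = 0 \}$ and $\fB_{\ge \alt C - a}$.
\end{lem}
\begin{proof}
A sheaf vanishing on $U$ is killed by a power of $\cI$. By~\eqref{eqn:lower}, the first category is therefore the triangulated subcategory generated by $\cgl Ca$. The second is the one generated by $\cgg C{\alt C - a}$. By (G1), $\D$ sends $\cV \in \cg C$ to a shift of $\cV^*$, so the claim follows from Lemma~\ref{lem:orbit-dual}.
\end{proof}

\section{Construction of the Baric Structures}
\label{sect:main}

In this section we prove the theorem. Let $q$ be any integer-valued function on the set of orbits, and put $\hat q(C) = \alt C - q(C)$. Define
\begin{align*}
\q\cgl Xw &= \{ \cF \in \cg X \mid \text{$\cF|_C \in \cgl C{w+q(C)}$ for every orbit $C$} \}, \\
\q\dsl Xw &= \{ \cF \in \dgb X \mid \text{$h^k(\cF) \in \q\cgl Xw$ for all $k$} \}, \\
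\q\dsg Xw &= \{ \cF \in \dgb X \mid \D\cF \in \cheq\dsl X{-w} \}.
\end{align*}
These are the categories of~\cite[\S\S 5--6]{at}. There, the first condition is imposed on some dense open subscheme of each $\overline C$; this amounts to the same thing, since $C$ is the smallest such subscheme. The third category is defined there by dualizing in $\dgm X$ and then intersecting with $\dgb X$, which agrees with our definition by (G1).

\begin{thm}[Achar--Treumann]\label{thm:main}
Let $X$ have finitely many orbits and a recessed $s$-structure. For every $q$, the families $\{\q\dsl Xw\}$ and $\{\q\dsg Xw\}$ form a baric structure on $X$, and this structure is bounded, nondegenerate, and HLR.
\end{thm}

\begin{lem}\label{lem:thick}
The category $\q\cgl Xw$ is a Serre subcategory. Consequently, $\q\dsl Xw$ and $\q\dsg Xw$ are thick.
\end{lem}
\begin{proof}
Each orbit is closed in an open subscheme, and restriction to that subscheme is exact. By Lemma~\ref{lem:torsion}(1), the condition imposed at each orbit therefore defines a Serre subcategory, and $\q\cgl Xw$ is the intersection of these. The second claim follows by applying the first to $q$ and to $\hat q$.
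\end{proof}

\begin{prop}\label{prop:sod}
\begin{enumerate}
\item $\Hom(\q\dsl Xw, \q\dsg X{w+1}) = 0$.
\item Every $\cF \in \dgb X$ fits in a distinguished triangle $\cF' \to \cF \to \cF'' \to$ with $\cF' \in \q\dsl Xw$ and $\cF'' \in \q\dsg X{w+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on the number of orbits, starting from the empty scheme. Choose a closed orbit $C$, and adopt the notation of Section~\ref{sect:trunc}. Put
\[
a = w + q(C), \qquad b = -w-1+\hat q(C),
\]
so that $b+1 = \alt C - a$. By the definitions and (G1),
\begin{equation}\label{eqn:glue}
\begin{aligned}
\cF \in \q\dsl Xw &\iff j^*\cF \in \q\dsl Uw \text{ and } \cF \in \fA_{\le a}, \\
\cF \in \q\dsg X{w+1} &\iff j^*\cF \in \q\dsg U{w+1} \text{ and } \D\cF \in \fA_{\le b}.
\end{aligned}
\end{equation}

(1)~Let $f: \cF \to \cG$ be a morphism with $\cF \in \q\dsl Xw$ and $\cG \in \q\dsg X{w+1}$. By induction $j^*f = 0$, so by (G3), $f$ factors through an object $\cK$ with $j^*\cK = 0$. Since $\Hom(\cF,\rho_a\cK) = 0$ by Proposition~\ref{prop:trunc}, it even factors through $\lambda_a\cK$. Lemma~\ref{lem:dual} gives $\D\lambda_a\cK \in \fB_{\ge b+1}$, whereas $\D\cG \in \fA_{\le b}$. By Proposition~\ref{prop:trunc} again,
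\[
\Hom(\lambda_a\cK, \cG) \cong \Hom(\D\cG, \D\lambda_a\cK) = 0,
\]
and so $f = 0$.

(2)~By induction, there is a distinguished triangle $\cE_U \to j^*\cF \to \cG_U \to$ with $\cE_U \in \q\dsl Uw$ and $\cG_U \in \q\dsg U{w+1}$. By (G3), its first arrow extends to a morphism $\cE \to \cF$ in $\dgb X$. Complete the composition $\lambda_a\cE \to \cE \to \cF$ to a distinguished triangle
\[
\lambda_a\cE \to \cF \to \cH \to.
\]
Here $\lambda_a\cE \in \q\dsl Xw$ by~\eqref{eqn:glue}, and $j^*\cH \cong \cG_U$. Next, dualize the triangle~\eqref{eqn:trunc} for the object $\D\cH$ and the integer $b$, to obtain
\[
\D\rho_b\D\cH \to \cH \to \D\lambda_b\D\cH \to.
\]
By Lemma~\ref{lem:dual}, the first term lies in $\fA_{\le a}$ and vanishes on $U$, so it lies in $\q\dsl Xw$. Call the third term $\cF''$. It restricts to $\cG_U$ and its dual lies in $\fA_{\le b}$, so $\cF'' \in \q\dsg X{w+1}$. By the octahedral axiom, the cocone $\cF'$ of the composition $\cF \to \cH \to \cF''$ is an extension of $\D\rho_b\D\cH$ by $\lambda_a\cE$. Hence $\cF' \in \q\dsl Xw$.
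\end{proof}

The remaining assertions of the theorem are formal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two families are nested by (O1), so Lemma~\ref{lem:thick} and Proposition~\ref{prop:sod} show that they form a baric structure on $\dgb X$.

\emph{Bounded and nondegenerate.} There are finitely many orbits, and an object $\cF \in \dgb X$ has finitely many nonzero cohomology sheaves, so (O2) puts $\cF$ in some $\q\dsl Xw$. The same argument for $\D\cF$ and $\hat q$ puts it in some $\q\dsg Xv$. If $\cF$ lies in every member of one of the two families, it follows that $\Hom(\cF,\cF) = 0$, so $\cF = 0$.

\emph{Compatible.} The standard truncation functors preserve $\q\dsl Xw$ by its definition. Let $\cF \in \dgbg X0$, and take the triangle of Proposition~\ref{prop:sod}(2). For $\cK \in \q\dsl Xw$, a morphism $\cK \to \cF'$ is zero as soon as its composition with $\cF' \to \cF$ is zero, because $\Hom(\cK,\cF''[-1]) = 0$. Taking $\cK = \tau^{\le -1}\cF'$ shows that $\cF' \in \dgbg X0$. Now take for $\cK$ the kernel of $h^0(\cF') \to h^0(\cF)$, which is allowed by Lemma~\ref{lem:thick}. We find that this kernel is zero, and the long exact cohomology sequence gives $\cF'' \in \dgbg X0$.

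Thus $q$ defines a baric structure on $X$, and likewise on each open or closed subscheme of $X$.

\emph{Hereditary.} Let $i: Z \hto X$ be a closed subscheme. For a sheaf $\cG$ on $Z$, the restriction $(i_*\cG)|_C$ is $\cG|_C$ if $C \subset Z$, and is zero otherwise. Since $i_*$ is exact and commutes with $\D$, it follows that for $\cG \in \dgb Z$,
\begin{equation}\label{eqn:push}
\begin{aligned}
\cG \in \q\dsl Zw &\iff i_*\cG \in \q\dsl Xw, \\
\cG \in \q\dsg Zw &\iff i_*\cG \in \q\dsg Xw.
\end{aligned}
\end{equation}
If $\cF \in \dsml Xw$ and $\cG \in \q\dsg Z{w+1}$, then $\Hom(Li^*\cF,\cG) \cong \Hom(\cF,i_*\cG) = 0$ by (G2) and Lemma~\ref{lem:orth}. The same lemma now gives $Li^*\cF \in \dsml Zw$. If $\cF \in \dspg Xw$ and $\cG \in \q\dsl Z{w-1}$, then $\Hom(\cG,Ri^!\cF) \cong \Hom(i_*\cG,\cF) = 0$, so $Ri^!\cF \in \dspg Zw$. The structure defined by $q$ on $Z$ is therefore induced.

It is the only induced one. Indeed, for any induced structure $(\{\fD_{\le w}\},\{\fD_{\ge w}\})$ on $Z$, the same adjunctions and Lemma~\ref{lem:orth} show that $i_*\fD_{\le w}$ is left orthogonal to $\q\dsg X{w+1}$, and that $i_*\fD_{\ge w+1}$ is right orthogonal to $\q\dsl Xw$. By~\eqref{eqn:push}, $\fD_{\le w} \subset \q\dsl Zw$ and $\fD_{\ge w+1} \subset \q\dsg Z{w+1}$. Taking orthogonals gives the opposite inclusions.

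\emph{Local.} For an open subscheme $j: U \hto X$, the functor $j^* = Lj^* = Rj^!$ preserves both families, by their definition and (G1). It thus commutes with baric as well as standard truncation, so it takes $\dsml Xw$ to $\dsml Uw$ and $\dspg Xw$ to $\dspg Uw$. The structure defined by $q$ on $U$ is therefore induced, and it is hereditary by the previous step applied to $U$.

\emph{Rigid.} Here we argue as in~\cite[Proposition~4.18]{at}. Let $t: Z \hto Z_1$ be as in Definition~\ref{defn:hlr}. The ideal of $Z$ in $Z_1$ is nilpotent, and filtering sheaves by its powers shows that $t_*\dgb Z$ generates $\dgb {Z_1}$ as a triangulated category. The functors $\beta_{\le w}$ and $\beta_{\ge w}$ are triangulated, and they commute with $t_*$ by~\eqref{eqn:push} applied to $t$. Their essential images $\q\dsl {Z_1}w$ and $\q\dsg {Z_1}w$ are therefore generated by $t_*(\q\dsl Zw)$ and $t_*(\q\dsg Zw)$, respectively. Being thick, they are the thick closures of these classes.
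\end{proof}

\begin{rmk}
Take $X = \Spec k[x]$ for a field $k$, and let $G = \mathbb{G}_m$ act so that $x$ has degree $-1$. Sheaves are finitely generated graded modules. Let $C$ be the origin, with step equal to degree. Then $\lambda_a M = \bigoplus_{n \le a} M_n$, so, up to the sign of the grading, $\lambda_a$ is the truncation used in~\cite{orl}.
\end{rmk}

\begin{rmk}
The strict negativity in (O4) is what makes the induction in Lemma~\ref{lem:torsion}(2) terminate. Our argument therefore does not address the variant of the theorem in~\cite[Remark~6.10]{at}, where the hypotheses on the orbits and on the $s$-structure are traded for monotonicity conditions on $q$.
\end{rmk}

\end{document}
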